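# Short Proofs of the Inapproximability of Steiner Tree in $\ell_p$-metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Steiner tree problem asks for a shortest tree through given terminals. Extra nodes may be placed anywhere in the continuous version (CST), and only at listed facilities in the discrete version (DST).

Fleischmann, Gavva, and Karthik [TheoretiCS'25] gave two hardness theorems: DST is APX-hard in every $\ell_p$-metric, and CST is APX-hard in the $\ell_\infty$-metric. Both arguments bring an optimal tree into a normal form by a long sequence of modifications. We give short proofs that bound the cost of an arbitrary tree directly.

For DST we recover their theorem in full, including the explicit factors and the logarithmic dimension. For CST we map a graph $G$ on $n$ vertices to an instance of optimal cost exactly $n+\chi(G)/4$. Their paper states the optimum $(n+\chi(G))/2$ for a different instance, and we show that this fails for a graph on seven vertices. Our argument therefore also repairs the proof that CST is APX-hard in the $\ell_\infty$-metric.

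## 1 Introduction

A *Steiner tree* for a finite set of *terminals* in a metric space is a tree whose nodes include all the terminals. Its other nodes are *Steiner points*, and its cost is its total edge length. In the Continuous Steiner Tree problem (CST) we minimize this cost over all choices of Steiner points. In the Discrete Steiner Tree problem (DST) the Steiner points must come from a given set of *facilities*.

**General Metrics.** DST is APX-hard already when all distances are 1 or 2 [BP89]. In general metrics it is NP-hard to approximate within $96/95$ [CC08].

**Geometric Metrics.** CST has a PTAS in fixed dimension [Aro98], while Trevisan [Tre00] proved APX-hardness in high-dimensional $\ell_1$. Fleischmann, Gavva, and Karthik [FGK25] treated DST for all $p$ by a reduction from set packing, and CST for $p=\infty$ by a reduction from graph coloring. These two results are our subject.

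Two recent papers concern the Euclidean case. Bartlmae [Bar26] proves that Euclidean CST is APX-hard, using gadgets joined by densely sampled curves. Bhore, Kisfaludi-Bak, Marx, and Odak [BKMO26] prove W[1]-hardness of Euclidean DST with a budget on the Steiner points. Their distances determine the minimum spanning tree for each choice of facilities, which is close in spirit to our Section 4. We know of no earlier simplification or correction of the two theorems of [FGK25].

### 1.1 Our results

Our first result concerns the continuous problem.

**Theorem 1.1.** *From a graph $G$ on $n$ vertices one can compute in polynomial time a set of $2n+1$ terminals in $(\mathbb R^{2n},\ell_\infty)$ whose optimal Steiner tree costs exactly $n+\chi(G)/4$. Hence CST in the $\ell_\infty$-metric is APX-hard.*

The first theorem of [FGK25] has the same hardness conclusion, but with the formula $(n+\chi(G))/2$. **We do not prove that formula over $\mathbb R^d$, and it is false for the construction of [FGK25]** (Proposition 3.4). We do obtain it when the ambient space is the half-integer lattice (Proposition 3.5). The following question remains, although APX-hardness does not depend on it.

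**Open Question 1.** *Does some other polynomial-time construction in $(\mathbb R^d,\ell_\infty)$ have optimum $(n+\chi(G))/2$ for every graph $G$?*

Our second result is the DST theorem of [FGK25] at full strength. It starts from the gap problem $(\varepsilon,\delta)$-$\mathsf{SP_3}$ defined in Section 2. Put $p_0=1/\log_3(4/3)\approx3.8$.

**Theorem 1.2.** *Let $p\in[1,\infty]$, and suppose that $(\varepsilon,\delta)$-$\mathsf{SP_3}$ is NP-hard. Then DST in the $\ell_p$-metric is NP-hard to approximate within $1+\gamma_p$, where*

$$
\gamma_p=\begin{cases}
\varepsilon/26 & \text{if } 1\le p<p_0,\\[2pt]
\frac{\varepsilon}{2}\left(1-3^{-1/p}\right)+\delta\left(3^{-1/p}-\frac34\right) & \text{if } p_0\le p\le\infty.
\end{cases}
$$

*Every smaller constant factor is NP-hard even in $O(\log n)$ dimensions, where $n$ is the number of terminals.*

The second expression equals $\varepsilon/8$ at $p=p_0$ and $\delta/4$ at $p=\infty$, so all four cases listed in [FGK25] are covered. The hypothesis holds for some $\varepsilon,\delta>0$ by Theorem 2.1, which gives the following.

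**Corollary 1.3.** *For every $p\in[1,\infty]$, DST in the $\ell_p$-metric is NP-hard to approximate within some constant greater than 1, even in $O(\log n)$ dimensions.*

The only outside results we use are the hardness of the two starting problems. They are the same two that [FGK25] uses.

### 1.2 Our Techniques

#### 1.2.1 Proof Overview of Theorem 1.1

Following [FGK25], we represent vertices by terminals that are at distance 2 when adjacent and at distance 1 otherwise. A color class can then be joined by a star with edges of length $1/2$, whose center is joined to a root by one more edge of length $1/2$.

The difficulty is that a terminal outside the class may share half of this last edge. This is what breaks the formula of [FGK25]. We add enough spare terminals for every class to be shared in this way, and prove that no further saving is possible.

For the lower bound, reserve for each terminal the first half unit of its path to the root. A greedy coloring finds $\chi(G)$ disjoint paths of length 1, and a reflection argument shows that a quarter of each is unreserved. These two lemmas replace the seven structural properties in [FGK25]. Disjoint balls around terminals are a standard lower-bound device (see, e.g., [GW95]), and the greedy step is Gavril's clique cover algorithm for chordal graphs [Gav72], specialized to paths in a tree.

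#### 1.2.2 Proof Overview of Theorem 1.2

We keep the configuration of [FGK25] and its scale factors $1/2$ and $1/6$. Elements become basis vectors, and triples become scaled indicator vectors. Their soundness proof takes nine successive lemmas and propositions.

We instead let every node pay for the edge to its parent. A facility can underpay only if its triple shares two elements with its parent's triple. It then introduces just one new element, and we assign its payment to that element.

For $p<2$ we measure the same configuration in the classical norm given by random signs. To lower the dimension we use codes, as in [CK19, CKL22, FGK25]. A greedy Gilbert–Varshamov code suffices in place of algebraic geometry codes.

### 1.3 Organization of the Paper

Section 2 states the starting problems. Section 3 proves Theorem 1.1 and gives the counterexample. Section 4 analyzes DST in an abstract metric, and Section 5 deduces Theorem 1.2. Sections 4 and 5 do not depend on Section 3.

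## 2 Preliminaries

**Notation.** We write $\mathbf e_i$ for a standard basis vector and $\mathbf 1_A$ for the indicator vector of a set $A$. In Theorem 1.2, hardness within $1+\gamma$ has its usual gap meaning: it is NP-hard to distinguish optimum at most $C$ from optimum at least $(1+\gamma)C$.

**Set packing problem.** An instance of $(\varepsilon,\delta)$-$\mathsf{SP_3}$, for $\varepsilon,\delta>0$, is a family $\mathcal S$ of three-element subsets of $[n]$. The task is to tell the following cases apart.

- *Completeness:* Some $n/3$ triples of $\mathcal S$ partition $[n]$.
- *Soundness:* Every pairwise disjoint subfamily has at most $(1-\varepsilon)n/3$ triples, and every subfamily covering $[n]$ has at least $(1+\delta)n/3$ triples.

We assume that every element lies in a triple, since otherwise the first case is visibly impossible.

**Theorem 2.1** ([Pet94, Theorem 4.4]). *For some $\varepsilon>0$, the problem $(\varepsilon,\varepsilon/2)$-$\mathsf{SP_3}$ is NP-hard.*

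Petrank proves the packing gap, for three-dimensional matching. The covering gap $\delta=\varepsilon/2$ follows from it, by the middle inequality of (2) below with $u=0$.

**Graph coloring problem.** The chromatic number $\chi(G)$ is the least number of independent sets that partition the vertices of $G$. It equals the least number of cliques that partition the complement of $G$. The latter problem is MAX SNP-hard on cubic graphs, which we use in the following form.

**Theorem 2.2** ([CFF+08, Theorem 7]). *For some $\eta>0$, it is NP-hard to approximate $\chi(G)$ within $1+\eta$ when $G$ is the complement of a cubic graph.*

## 3 APX-hardness of CST in the $\ell_\infty$-metric

Let $G$ be a graph on $[n]$. Split the coordinates of $\mathbb R^{2n}$ into two blocks, each indexed by $[n]$. The terminals are the *root* $\mathbf 0$ and the following $2n$ points.

- For $v\in[n]$, the *vertex terminal* $a_v$ vanishes on the second block. On the first block it is $1$ at $v$, $-1$ at the neighbors of $v$, and $0$ elsewhere.
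- For $j\in[n]$, the *spare terminal* $b_j$ vanishes on the first block. On the second block it is $1/2$ at $j$ and $-1/2$ elsewhere.

Thus $\|a_v\|_\infty=1$ and $\|b_j\|_\infty=1/2$. Any two nonzero terminals are at distance at least 1, and $\|a_u-a_v\|_\infty=2$ whenever $uv$ is an edge.

### 3.1 Completeness

Let $C_1,\dots,C_k$ be the classes of a proper coloring with $k=\chi(G)$. Let $c_j$ vanish on the second block, and on the first block let it be $1/2$ on $C_j$ and $-1/2$ elsewhere. As $C_j$ is independent, $\|a_v-c_j\|_\infty=1/2$ for every $v\in C_j$. Join these terminals to $c_j$.

For $j\le k$, the point $(b_j+c_j)/2$ is at distance $1/4$ from each of $b_j$, $c_j$ and $\mathbf 0$. Join it to all three. For $j>k$, join $b_j$ to $\mathbf 0$. The resulting tree costs

$$
\frac n2+\frac{3k}4+\frac{n-k}2=n+\frac{\chi(G)}4.
$$

### 3.2 Soundness

Let $T$ be any Steiner tree, rooted at $\mathbf 0$. View each edge as an interval of its length, so that interior points of edges are also points of $T$. Let $\rho$ denote distance along $T$. Between terminals, $\rho$ is at least the $\ell_\infty$-distance.

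For a nonzero terminal $t$, let $t(x)$ be the point reached by walking a distance $x$ from $t$ up toward the root. Define

$$
A_t=\{t(x):0\le x<\tfrac12\},\qquad L_v=\{a_v(x):0\le x<1\}.
$$

These paths exist because $\rho(t,\mathbf 0)\ge1/2$ and $\rho(a_v,\mathbf 0)\ge1$. We call $A_t$ the *stub* of $t$. It lies in the ball $B_t=\{y\in T:\rho(y,t)<1/2\}$. These balls are pairwise disjoint, so the $2n$ stubs are disjoint and have total length $n$.

**Lemma 3.1.** *Given $T$, one can find in polynomial time a proper coloring of $G$ with some number $k$ of colors, together with $k$ pairwise disjoint paths $L_v$.*

*Proof.* Pick an uncolored vertex $v$ with $\rho(a_v,\mathbf 0)$ largest. Give a new color to every uncolored $u$ for which $L_u$ meets $L_v$, including $v$ itself. Repeat until all vertices are colored. The paths of the picked vertices are pairwise disjoint.

Suppose $u$ receives the color of the picked vertex $v$, and let $y\in L_u\cap L_v$. Above $y$ the two paths follow the same route. Since $a_u$ is no deeper than $a_v$, the path $L_u$ reaches at least as high as $L_v$. So $L_u$ contains a nonempty final segment of $L_v$.

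Consequently $L_u$ and $L_{u'}$ meet for any two vertices $u,u'$ of this color. This gives $\rho(a_u,a_{u'})<2$, so $u$ and $u'$ are not adjacent. ∎

**Lemma 3.2.** *The part of $L_v$ outside all stubs has length at least $1/4$.*

*Proof.* Identify $L_v$ with $[0,1)$ through $x\mapsto a_v(x)$, and let $J=[1/2,1)$. Consider a stub $A_t$ that meets $J$, so that $t\ne a_v$. The upward paths from $t$ and $a_v$ first meet at a point $t(h)=a_v(z)$, where

$$
h<\tfrac12,\qquad z<1,\qquad h+z=\rho(t,a_v)\ge1.
$$

Put $w=1/2-h$. Then $A_t\cap L_v\subseteq[z,z+w)$.

Now consider the reflected interval $M_t=(z-w,z)$. It lies in $J$, because $z-w=z+h-1/2\ge1/2$. Its points are at distance less than $h+w=1/2$ from $t$, and they are not on the upward path from $t$. Hence $M_t\subseteq B_t\setminus A_t$.

Since the balls are disjoint, the intervals $M_t$ are pairwise disjoint and meet no stub. Each $M_t$ is at least as long as $A_t\cap J$. So the stubs cover at most half of $J$. ∎

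**Corollary 3.3.** *If the coloring of Lemma 3.1 has $k$ colors, then $\operatorname{cost}(T)\ge n+k/4\ge n+\chi(G)/4$.*

*Proof.* The stubs contribute $n$, and each of the $k$ disjoint paths contributes a further $1/4$. ∎

*Proof of Theorem 1.1.* Section 3.1 and Corollary 3.3 give the formula. If $G$ is the complement of a cubic graph, its independent sets have at most four vertices. Then $n\le4\chi(G)$, and the optimum is at most $17\chi(G)/4$. A tree within a factor $1+\eta/17$ of optimal therefore yields a coloring with $k\le(1+\eta)\chi(G)$ colors. Now apply Theorem 2.2. ∎

### 3.3 The Formula $(n+\chi(G))/2$

This subsection is not needed for the hardness results. It explains why our formula differs from the published one.

The instance of [FGK25] orients the edges of $G$ arbitrarily and has one coordinate per edge. Its terminals are $\mathbf 0$ and the vectors $\Gamma(v)$, which are $1$ on edges leaving $v$, $-1$ on edges entering $v$, and $0$ elsewhere.

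**Proposition 3.4.** *There is a connected graph with $n=7$ and $\chi(G)=4$ for which this instance has a Steiner tree of cost $21/4<11/2=(n+\chi(G))/2$.*

*Proof.* Take a clique on $w,v_1,v_2,v_3$, and add vertices $u_1,u_2,u_3$ adjacent only to $w$. Put $U=\Gamma(u_1)+\Gamma(u_2)+\Gamma(u_3)$, and use the Steiner points

$$
x=\tfrac12U,\qquad s_i=\tfrac14U+\tfrac12\Gamma(u_i)+\tfrac14\Gamma(v_i)\quad(i=1,2,3).
$$

For each $i$, the unit vectors $\Gamma(u_1),\Gamma(u_2),\Gamma(u_3),\Gamma(v_i)$ have disjoint supports. The norm of a linear combination of them is thus its largest coefficient in absolute value. So $s_i$ is at distances $1/4$, $3/4$ and $1/4$ from $\Gamma(u_i)$, $\Gamma(v_i)$ and $x$, respectively.

Take these nine edges, and join $x$ and $\Gamma(w)$ to $\mathbf 0$. The cost is $3\cdot\frac54+\frac12+1=\frac{21}4$. ∎

The example exposes a faulty step in the proof of property (P5) in [FGK25, Section 3]. That step shrinks the largest coordinates of a Steiner point and asserts that all but one of its adjacent terminals get closer. Here, shrinking the coordinates of $s_i$ of magnitude $3/4$ moves it away from $\Gamma(u_i)$. Its distance to $\Gamma(v_i)$ stays $3/4$, because that distance is also attained on the support of $\Gamma(v_i)$.

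The formula does hold if Steiner points must be half-integral.

**Proposition 3.5.** *In the space $((\frac12\mathbb Z)^{2n},\ell_\infty)$, the optimal Steiner tree of $\mathbf 0,a_1,\dots,a_n$ costs $(n+\chi(G))/2$.*

*Proof.* For the upper bound, take the stars centered at the points $c_j$ of Section 3.1 and join each $c_j$ to $\mathbf 0$.

For the lower bound, replace each edge of a tree by a lattice path of the same length with steps of length $1/2$. The union is a connected graph of no greater cost. Color $v$ by any neighbor of $a_v$ in this graph. That neighbor is not a terminal, and the coloring is proper because terminals with a common neighbor are at distance at most 1. So the graph has at least $n+1+\chi(G)$ nodes, and hence at least $n+\chi(G)$ edges. ∎

## 4 The Metric Steiner Problem on Set Systems

### 4.1 Metric Realizations of Set Systems

The following conditions are a pared-down form of the Steiner spaces of [FGK25].

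**Definition 4.1.** Let $\alpha,\beta>0$ with $\alpha+3\beta<3$. An *$(\alpha,\beta)$-realization* of $([n],\mathcal S)$ is a metric $\Delta$ on a root terminal $r$, terminals $t_i$ for $i\in[n]$, and facilities $s_S$ for $S\in\mathcal S$, with two properties.

- **(R1)** $\Delta(t_i,s_S)=\beta$ when $i\in S$. Every other point is at distance at least 1 from $t_i$.
- **(R2)** $\Delta(s_S,r)=\alpha$. Every other point is at distance at least $\alpha$ from $s_S$, except possibly the facilities $s_{S'}$ with $|S\cap S'|=2$.

Write $\lambda=1-\beta$. Then $\alpha/3<\lambda\le\alpha$, where the second inequality follows from $1\le\Delta(t_i,r)\le\beta+\alpha$.

### 4.2 Hardness of DST from Packing and Covering

**Theorem 4.2.** *An $(\alpha,\beta)$-realization of an instance of $(\varepsilon,\delta)$-$\mathsf{SP_3}$ has the following properties.*

- ***Completeness:*** *Some Steiner tree costs $\frac n3(\alpha+3\beta)$.*
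- ***Soundness:*** *Every Steiner tree costs at least $\frac n3(\alpha+3\beta+g)$, where we may take*
  - *(a) $g=\varepsilon\min(3\lambda-\alpha,\ \alpha/2)$ in all cases;*
  - *(b) $g=(\alpha-\lambda)\varepsilon+(2\lambda-\alpha)\delta$ if $\lambda\ge\alpha/2$.*

All the reasoning about trees is in the next lemma.

**Lemma 4.3.** *For every Steiner tree $T$ there is a family $F\subseteq\mathcal S$, consisting of $f$ triples and leaving $u$ elements uncovered, such that*

$$
\operatorname{cost}(T)\ge\beta n+\alpha f+\lambda u.\tag{1}
$$

*Proof.* Root $T$ at $r$, and let every other node pay for the edge to its parent. Each $t_i$ pays at least $\beta$. Let $F$ consist of the triples whose facilities are in $T$ and pay at least $\alpha$. This accounts for $\beta n+\alpha f$. We find a further $\lambda$ for each element $i$ not covered by $F$.

If $T$ has no facility $s_S$ with $i\in S$, then $t_i$ pays at least $1=\beta+\lambda$ by (R1).

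Otherwise choose such a facility $s_S$ with the fewest edges to the root. Since $S\notin F$, it pays less than $\alpha$. By (R2), its parent is a facility $s_{S'}$ with $|S\cap S'|=2$, and $i\notin S'$ by the choice of $S$. Hence $s_S$ pays at least

$$
\Delta(t_i,s_{S'})-\Delta(t_i,s_S)\ge1-\beta=\lambda.
$$

As $S\setminus S'=\{i\}$, no other element claims this payment. ∎

*Proof of Theorem 4.2. Completeness.* For each triple $S$ of the partition, join $s_S$ to $r$ and to its three terminals.

*Soundness.* The family $F$ of Lemma 4.3 satisfies

$$
3f+u\ge n,\qquad 2f+u\ge(2+\varepsilon)\frac n3,\qquad f+u\ge(1+\delta)\frac n3.\tag{2}
$$

The first inequality is clear. For the second, list $F$ in any order. The triples that cover three new elements are pairwise disjoint, and the others cover at most two new elements each. So $n-u\le2f+(1-\varepsilon)n/3$. For the third, extend $F$ to a cover by adding one triple per uncovered element.

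For (a), let $\mu=\min(\lambda,\alpha/2)$. Then

$$
\alpha f+\lambda u\ \ge\ \alpha f+\mu u=(\alpha-2\mu)(3f+u)+(3\mu-\alpha)(2f+u).
$$

For (b), write

$$
\alpha f+\lambda u=(\alpha-\lambda)(2f+u)+(2\lambda-\alpha)(f+u).
$$

In each case the coefficients are nonnegative, so (2) gives $\alpha f+\lambda u\ge\frac n3(\alpha+g)$. Substituting into (1) completes the proof. ∎

## 5 APX-hardness of DST in $\ell_p$-metrics

### 5.1 A Realization for Every $p$

For a real vector $x$ of any length, define the norm

$$
N_p(x)=\begin{cases}
\|x\|_p&\text{if }2\le p\le\infty,\\[2pt]
\left(\mathbb E\,|\langle x,\xi\rangle|^p\right)^{1/p}&\text{if }1\le p<2,
\end{cases}
$$

where $\xi$ is a uniformly random vector of signs. This norm is unchanged by permuting coordinates, changing their signs, or appending zeros. By convexity it is therefore nondecreasing in each $|x_i|$. Also $N_p(\mathbf e_1)=1$ and $N_p(x)\le\|x\|_2$. For $p<2$, the last inequality follows from Jensen's inequality and $\mathbb E\langle x,\xi\rangle^2=\|x\|_2^2$.

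Let $\theta=1/2$ if $p\ge p_0$, and $\theta=1/6$ otherwise. In $(\mathbb R^n,N_p)$, put

$$
r=\mathbf 0,\qquad t_i=\mathbf e_i,\qquad s_S=\theta\mathbf 1_S.
$$

**Proposition 5.1.** *These points form an $(\alpha,\beta)$-realization with $\alpha=N_p(\theta,\theta,\theta)$ and $\beta=N_p(1-\theta,\theta,\theta)$. Theorem 4.2 gives a relative gap $g/(\alpha+3\beta)$ equal to $\gamma_p$ if $p\ge p_0$, and at least $\varepsilon/(15\sqrt3)>\gamma_p$ if $p<p_0$.*

*Proof.* Each difference of points that (R1) requires to have norm at least 1 has a coordinate of magnitude 1. Each difference that (R2) requires to have norm at least $\alpha$ has three coordinates of magnitude at least $\theta$. So both properties follow from monotonicity. It remains to check $\alpha+3\beta<3$ and to compute the gap.

*Case 1: $p\ge p_0$.* Let $c=3^{1/p}\in[1,4/3]$. Then $\alpha=\beta=c/2$, so $\alpha+3\beta=2c<3$ and $\lambda=1-c/2\ge\alpha/2$. Bound (b) gives

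$$
\frac g{\alpha+3\beta}=\frac{(c-1)\varepsilon+(2-\frac32c)\delta}{2c}=\frac\varepsilon2\left(1-\frac1c\right)+\delta\left(\frac1c-\frac34\right)=\gamma_p.
$$

*Case 2: $p<p_0$.* Comparison with the Euclidean norm gives

$$
\alpha+3\beta\le\frac{\sqrt3}6+\frac{3\sqrt3}2=\frac5{\sqrt3}<\frac{26}9.
$$

Hence $3\lambda-\alpha=3-(\alpha+3\beta)>1/9$. Next, $N_p(1,1,1)\ge4/3$: it equals $3^{1/p}$ if $p\ge2$, and it is at least $\mathbb E|\xi_1+\xi_2+\xi_3|=3/2$ if $p<2$. Thus $\alpha/2\ge1/9$ as well.

Bound (a) now gives $g\ge\varepsilon/9$, so the relative gap is at least $\varepsilon/(15\sqrt3)$. Finally, $(15\sqrt3)^2=675<26^2$. ∎

### 5.2 Inapproximability in Low Dimensions

**Lemma 5.2.** *Fix $p\in[1,\infty]$ and $\kappa>1$. The points of Section 5.1 can be mapped in deterministic polynomial time into $(\mathbb R^{O(\log n)},\ell_p)$ with distortion at most $\kappa$.*

*Proof.* Fix a small $\eta>0$ and an integer $q\ge4^{15/\eta}$, and let $m=\lceil\log_2n\rceil$. The number of words in $[q]^m$ that agree with a given word in more than $\eta m/15$ positions is at most

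$$
2^mq^{m-\eta m/15}\le q^m/n.
$$

A greedy scan of the $q^m=\operatorname{poly}(n)$ words therefore finds $n$ words, any two of which agree in at most $\eta m/15$ positions. Let $h_j(i)$ be the $j$th letter of the $i$th word.

Each of our points has the form $a\mathbf 1_A$ with $|A|\le3$. Map it to the sequence of $m$ blocks $a\mathbf 1_{h_j(A)}\in\mathbb R^q$, for $j\in[m]$.

Consider two distinct points, with supports $A$ and $B$. Let $D\ge1/6$ be their distance, and let $D_j$ be the $N_p$-distance between their $j$th blocks. The set $A\cup B$ contains at most 15 pairs. So $h_j$ is injective on it for at least $(1-\eta)m$ indices $j$, and $D_j=D$ for these indices.

Suppose $p$ is finite. Every block has norm at most $3/2$, so $D_j\le3\le18D$ for all $j$. Hence

$$
(1-\eta)D^p\le\frac1m\sum_{j=1}^mD_j^p\le(1+18^p\eta)D^p.
$$

If $p\ge2$, concatenate the blocks. If $p<2$, first replace each block $x$ by the list $(\langle x,\xi\rangle)_{\xi\in\{\pm1\}^q}$, which has constant length. Either way the dimension is $O(\log n)$, and the $p$th power of the new $\ell_p$-distance is a fixed multiple of $\sum_jD_j^p$. Taking $\eta$ small enough gives distortion at most $\kappa$.

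If $p=\infty$, concatenation preserves distances exactly. Indeed, $D\in\{1/2,1\}$ and all $D_j\le1$. The value $D=1/2$ occurs only among the root and the facilities, or between $t_i$ and $s_S$ with $i\in S$. In both situations every $D_j$ is at most $1/2$. So $\max_jD_j=D$. ∎

*Proof of Theorem 1.2.* For $p\ge2$, the points of Section 5.1 already form an $\ell_p$ instance. Theorem 4.2 and Proposition 5.1 give the factor $1+\gamma_p$.

For any $p$, the map of Lemma 5.2 changes the cost of every tree by a factor between 1 and $\kappa$, after a common rescaling. It therefore divides the hardness factor by at most $\kappa$. This gives every factor below $1+\gamma_p$ in $O(\log n)$ dimensions. For $p<p_0$, and in particular for $p<2$, it also gives $1+\gamma_p$ itself: take $\kappa=\bigl(1+\frac{\varepsilon}{15\sqrt3}\bigr)/\bigl(1+\frac{\varepsilon}{26}\bigr)>1$. ∎

## References

[Aro98] S. Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. *J. ACM* 45, 1998.

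[Bar26] S. Bartlmae. Inapproximability of Euclidean Steiner Tree. arXiv:2611.24611, 2026.

[BKMO26] S. Bhore, S. Kisfaludi-Bak, D. Marx, and S. Odak. Parameterized tractability of Euclidean $k$-Steiner Tree. arXiv:2612.24457, 2026.

[BP89] M. Bern and P. Plassmann. The Steiner problem with edge lengths 1 and 2. *Inform. Process. Lett.* 32, 1989.

[CC08] M. Chlebík and J. Chlebíková. The Steiner tree problem on graphs: inapproximability results. *Theoret. Comput. Sci.* 406, 2008.

[CFF+08] M. R. Cerioli, L. Faria, T. O. Ferreira, C. A. J. Martinhon, F. Protti, and B. Reed. Partition into cliques for cubic graphs: planar case, complexity and approximation. *Discrete Appl. Math.* 156, 2008.

[CK19] V. Cohen-Addad and Karthik C. S. Inapproximability of clustering in $L_p$ metrics. *FOCS*, 2019.

[CKL22] V. Cohen-Addad, Karthik C. S., and E. Lee. Johnson Coverage Hypothesis: inapproximability of $k$-means and $k$-median in $\ell_p$-metrics. *SODA*, 2022.

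[FGK25] H. Fleischmann, S. T. Gavva, and Karthik C. S. On approximability of Steiner tree in $\ell_p$-metrics. *TheoretiCS* 4, Article 4, 2025. arXiv:2306.02189.

[Gav72] F. Gavril. Algorithms for minimum coloring, maximum clique, minimum covering by cliques, and maximum independent set of a chordal graph. *SIAM J. Comput.* 1, 1972.

[GW95] M. X. Goemans and D. P. Williamson. A general approximation technique for constrained forest problems. *SIAM J. Comput.* 24, 1995.

[Pet94] E. Petrank. The hardness of approximation: gap location. *Comput. Complexity* 4, 1994.

[Tre00] L. Trevisan. When Hamming meets Euclid: the approximability of geometric TSP and Steiner tree. *SIAM J. Comput.* 30, 2000.
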